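# Jets, idempotents and the Galois correspondence for noncommutative connections

Claude

*Autonomous unpublished manuscript*

**Contents.**

Introduction.

**I. Jets and connections.** 1. The ring of jets. 2. Constants and solvability.

**II. Galois correspondence.** 1. The Galois group. 2. The correspondence for fractional Picard-Vessiot extensions.

**III. Complements on Picard-Vessiot extensions.** 1. Rigidity. 2. Fibre functors. 3. Existence.

## Introduction.

Linear differential equations and linear difference equations have a common Galois theory, due to André [An01]. To see its scope, consider over $\mathbf C(z)$ a system
$$dY/dz=\mathcal A(z)Y,\qquad Y(z^2)=\mathcal B(z)Y(z),$$
with $\mathcal B$ invertible. The substitution is not surjective, no compatibility is imposed on $\mathcal A$ and $\mathcal B$, and rings of symbolic solutions may have zero divisors. André encodes such a system as a connection with values in a noncommutative bimodule of differentials. His theory culminates in a Galois correspondence for these connections [An01, III.5.2.2]. Two questions arise:

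*i)* why do such connections have a symmetric tensor product?

*ii)* how much Tannakian theory does the correspondence require?

The original proof builds the tensor product from a twisting map, the *volte*. It then passes through Tannaka duality, the torsor of solutions, the comparison of fibre functors with Picard-Vessiot extensions, and the quotient of the torsor by a subgroup. We replace this chain by two observations.

First, the module $P$ of first-order jets is always a **commutative ring**, and a connection is a semilinear map relative to $P$. One may therefore compute as with a single difference equation. This answers *i)*.

Second, let a group $H$ act on a finite product of fields $L$. Every $H$-stable submodule of $L^r$ is the image of an **idempotent matrix over $L^H$**. It follows at once that an automorphism fixing $L^H$ satisfies all the equations of $H$. So the correspondence needs no Tannaka duality, Hopf algebra or quotient variety. It does not even need the simplicity of the ring generated by the solutions.

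Both observations have antecedents. Describing connections through principal parts is Grothendieck's method (cf. [BeO78, §2]). Le Stum and Quirós adapted it to derivations twisted by an endomorphism ([LQ15], [LQ17, 1.6]); see also [NT24]. André uses jets as modules. The idempotent argument is the usual proof of Jacobson's density theorem [La02, XVII.3]. Its closest relative in Picard-Vessiot theory is the method of Takeuchi [Ta89] and Amano-Masuoka [AM05], which uses Sweedler's correspondence for corings [Sw75] and then compares coideals with Hopf ideals. That method also treats nonreduced groups, but its setting excludes non-surjective substitutions. Maurischat's categorical theory [Ma17] takes the tensor structure and rigidity as axioms, and obtains a correspondence for normal subgroups. The arguments of I.2 and II.1 below are adapted from the classical ones ([Le90], [Ta89], [vdPS97], [vdPS03]).

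Chapters I and II prove the correspondence in full, including the assertion on normal subgroups. Chapter III is not needed for this. It shows that the same description gives short proofs of André's Tannakian theorem, of the comparison with fibre functors, and of the existence of Picard-Vessiot extensions, under weaker hypotheses. We do not consider specialization over rings of constants that are not fields. We take definitions from [An01], in its arXiv numbering, and use none of its results.

## § I. Jets and connections.

### 1. The ring of jets.

**1.1. Definitions.** A *differential ring* is a commutative ring $A$ with a derivation $d:A\to\Omega$ into an $A$-$A$-bimodule such that $\Omega=dA\cdot A$. The two actions of $A$ on $\Omega$ may differ. A *connection* on an $A$-module $N$ is an additive map $\nabla:N\to\Omega\otimes_AN$ with
$$\nabla(an)=a\nabla(n)+da\otimes n.$$
No condition is put on the curvature. Elements of $N^\nabla=\ker\nabla$, and linear maps commuting with the connections, are called *horizontal*. The elements of $\ker d$ are the *constants*.

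Give $P=A\oplus\Omega$ the bimodule structure
$$a(x,\omega)b=(axb,\ da\cdot xb+a\omega b),$$
and put $s(a)=(a,da)$, $t(a)=(a,0)$.

**Lemma 1.1.1.** *$P$ is a commutative ring in such a way that $s,t:A\to P$ and the projection $\varepsilon:P\to A$ are ring homomorphisms, and $apb=s(a)\,p\,t(b)$.*

*Proof.* Since $\Omega=dA\cdot A$, the element $(1,0)$ generates $P$ as a module over the commutative ring $A\otimes_{\mathbf Z}A$. So $P$ is a quotient ring of $A\otimes_{\mathbf Z}A$. The maps $s,t$ come from the two factors, and $\varepsilon$ from multiplication. ∎

**1.2. Connections as semilinear maps.** Write $s^*,t^*$ for extension of scalars along $s,t$. The notation $P\otimes_AN$ always means $t^*N=N\oplus(\Omega\otimes_AN)$. For $\theta=\mathrm{id}+\nabla:N\to P\otimes_AN$, the Leibniz rule reads
$$\theta(an)=s(a)\theta(n).$$
Thus *a connection is a $P$-linear map $\Theta:s^*N\to t^*N$ that reduces to the identity under $\varepsilon$*. Horizontal elements are those with $\theta(n)=n$.

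The decomposition $P=s(A)\oplus\Omega$ gives $s^*N=N\oplus(N\otimes_A\Omega)$. The map $\Theta$ is then triangular, with diagonal entries $\mathrm{id}_N$ and a map $\phi:N\otimes_A\Omega\to\Omega\otimes_AN$. We have
$$\phi(n\otimes da)=(s(a)-t(a))\theta(n)=\nabla(an)-\nabla(n)a,$$
so $\phi$ is André's volte. It is bijective exactly when $\Theta$ is. We call $N$ *rigid* if it is finitely generated projective and $\Theta$ is bijective.

**1.3. Tensor product.** Since $s^*$ and $t^*$ are symmetric tensor functors, $\Theta_1\otimes_P\Theta_2$ is a connection on $N_1\otimes_AN_2$, and the usual associativity, unit and symmetry maps are horizontal. Expanding $\theta(n_1)\otimes(n_2+\nabla n_2)$ gives
$$\nabla=\nabla_1\otimes\mathrm{id}+(\phi_1\otimes\mathrm{id})(\mathrm{id}\otimes\nabla_2),$$
which is André's tensor product. A rigid $M$ has a dual $M^\vee$, given by the inverse transpose of $\Theta$.

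A *tensor construction* $T(M)$ is a finite direct sum of modules $M^{\otimes i}\otimes(M^\vee)^{\otimes j}$. We write $\langle M\rangle^\otimes$ for the full category of their subquotients.

**1.4. Differential algebras.** A *differential algebra* is a commutative $A$-algebra $B$ with a connection such that $\theta:B\to P\otimes_AB$ is a ring homomorphism. It is a differential ring, with differentials $\Omega\otimes_AB$ and ring of jets $P\otimes_AB$.

Conversely, let $A\subset B$ be a differential extension in André's sense, that is, an inclusion of differential rings such that the module of differentials of $B$ is $\Omega\otimes_AB$. Lemma 1.1.1, applied to $B$, shows that it is a differential algebra.

By 1.3, tensor products of differential algebras are differential algebras, and connections extend from $N$ to $N\otimes_AB$.

### 2. Constants and solvability.

*From now on $\Omega$ is flat as a right $A$-module.* This is automatic when $A$ is *semisimple*, i.e. a finite product of fields, as it will be in Chapter II.

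**2.1. Simple rings.** A submodule $N'\subset N$ is *stable* if $\theta(N')\subset P\otimes_AN'$. By flatness, finite intersections of stable submodules and kernels of horizontal maps are stable. A nonzero differential algebra $B$ is *simple* if its only stable ideals are $0$ and $B$. Its constants then form a field, since a constant generates a stable ideal.

**Lemma 2.1.1.** *Let $B$ be simple with field of constants $k$.*

*i) For a $k$-vector space $V$, the stable $B$-submodules of $V\otimes_kB$ are the $W\otimes_kB$ with $W\subset V$.*

*ii) For a $B$-module with connection $N$, the map $N^\nabla\otimes_kB\to N$ is injective.*

*Proof.* Note that $(V\otimes_kB)^\nabla=V$. Let $X$ be a stable submodule. After dividing by $(X\cap V)\otimes B$, we may assume $X\cap V=0$. Suppose $X\ne0$. In a basis of $V$, choose a minimal finite set $v_1,\dots,v_r$ with $X'=X\cap\bigoplus v_iB\neq0$.

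The first coordinate $X'\to B$ is horizontal. It is injective by minimality and surjective by simplicity. The preimage of $1$ is therefore a nonzero element of $X\cap V$, a contradiction. This proves *i)*. For *ii)*, apply *i)* to the kernel. ∎

**2.2. Frames.** Let $M$ be rigid. A *frame* of $M$ over a differential algebra $B$ is a basis $u=(u_1,\dots,u_n)$ of $M\otimes_AB$ made of horizontal elements. When the constants of $B$ form a field, $M$ is *solvable* in $B$ precisely if it has a frame. If $u$ and $uZ$ are both frames, applying $\theta$ shows that $Z$ has constant entries.

Pairing with the $u_i$ and with the dual basis gives horizontal maps $M^\vee\to B$ and $M\to B$. Their images generate a stable subalgebra $A[u]$, over which $u$ is still a frame. If $M$ is free and $Y$ is the matrix of $u$ in a basis of $M$, then $A[u]=A[Y,Y^{-1}]$.

**Proposition 2.2.1.** *Let $B$ be simple with constants $k$, and let $u$ be a frame over $B$. Let $R=A[v]$ be a differential algebra generated by a frame $v$. Write $v=uZ$ over $B\otimes_AR$, and put $\mathcal O=k[Z,Z^{-1}]$. Then*
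$$B\otimes_k\mathcal O=B\otimes_AR .$$
*For every $k$-algebra $S$, horizontal $A$-algebra maps $g:R\to B\otimes_kS$ correspond bijectively to $k$-algebra maps $\mathcal O\to S$. If $c$ is the image of $Z$, then $g(v)=uc$.*

*Proof.* The elements of $\mathcal O$ are constant, so $B\otimes_k\mathcal O\to B\otimes_AR$ is injective by 2.1.1. It is surjective because $v=uZ$. A map $g$ thus amounts to a horizontal $B$-algebra map $B\otimes_k\mathcal O\to B\otimes_kS$, and this amounts to its restriction $\mathcal O\to S$ to the constants. ∎

## § II. Galois correspondence.

*In this chapter $K$ is a semisimple differential ring whose constants form an algebraically closed field $k$ of characteristic $0$, and $M$ is a rigid $K$-module with connection.*

### 1. The Galois group.

**1.1. Definition** ([An01, III.4.1.2]). A *fractional Picard-Vessiot extension* for $M$ is a differential extension $L$ of $K$ such that:

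*i)* $L$ is semisimple as a ring, and simple as a differential ring;

*ii)* its field of constants is $k$;

*iii)* $M$ has a frame $u$ over $L$, and $L$ is a localization of $R=K[u]$.

Fix such an $L$. The module $M$ has constant rank $n$, hence is free, so $R=K[Y,Y^{-1}]$ with $Y\in GL_n(L)$. Non-zero-divisors of $R$ remain non-zero-divisors in $L$, hence are units there. So $L$ is the total ring of fractions of $R$.

**1.2. Equations of the group.** Let $G=\mathrm{Aut}_d(L/K)$ be the group of horizontal $K$-algebra automorphisms of $L$. The rule $g(Y)=Yc_g$ embeds $G$ in $GL_n(k)=GL(V)$, where $V=(M\otimes_KL)^\nabla$.

**Proposition 1.2.1.** *$G$ is Zariski closed in $GL_n(k)$. Its coordinate ring $\mathcal O$ satisfies $L\otimes_k\mathcal O=L\otimes_KR$, and the $L$-valued function on $G$ defined by $f=\sum a_i\otimes b_i\in L\otimes_KR$ is*
$$f(g)=\sum a_i\,g(b_i).\tag{$*$}$$

*Proof.* Apply I.2.2.1 with $B=L$ and $S=k$. The algebra $\mathcal O=k[Z,Z^{-1}]$ is a quotient of $k[GL_n]$. Its $k$-points are the horizontal $K$-algebra maps $g:R\to L$, and evaluation at $g$ is given by $(*)$.

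Such a $g$ has $g(Y)=Yc$ with $c\in GL_n(k)$, so $g(R)=R$. A surjective endomorphism of a noetherian ring is bijective, so $g$ extends to an automorphism of $L$. The extension is horizontal, because the ring homomorphisms $\theta g$ and $(1\otimes g)\theta$ agree on $R$. Thus $G$ is the set of $k$-points of $\mathcal O$.

Finally, $\mathcal O$ is a subring of $L\otimes_KL$, which is reduced because field extensions in characteristic $0$ are separable. By the Nullstellensatz, $\mathcal O$ is the coordinate ring of $G$. ∎

**Corollary 1.2.2.** *$L^G=K$.*

*Proof.* Let $x=a/b$ be invariant, with $a,b\in R$. By $(*)$, the element $x\otimes b-1\otimes a$ of $L\otimes_k\mathcal O$ vanishes on $G$. Expanding it in a $k$-basis of $L$ shows that it is zero. Hence $x\otimes1=1\otimes x$ in $L\otimes_KL$. Applying a $K$-linear retraction $L\to K$ to the second factor gives $x\in K$. ∎

### 2. The correspondence for fractional Picard-Vessiot extensions.

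**2.1. Invariant idempotents.**

**Lemma 2.1.1.** *Let $H$ be any group of automorphisms of a semisimple ring $L$. Then $L^H$ is semisimple, and every $H$-stable submodule of $L^r$ is the image of an idempotent matrix with entries in $L^H$.*

*Proof.* View $L$ as a module over the twisted group ring $L[H]$. It has finite length. It is semisimple, since the annihilator of an $H$-stable ideal is an $H$-stable complement. Its endomorphism ring is $L^H$, which is therefore semisimple. The module $L^r$ is also semisimple, so each submodule is the image of an idempotent of $\mathrm{End}_{L[H]}(L^r)=M_r(L^H)$. ∎

**2.2. The correspondence.**

**Theorem 2.2.1** ([An01, III.5.2.2]). *The maps $H\mapsto L^H$ and $J\mapsto\mathrm{Aut}_d(L/J)$ are inverse bijections between the Zariski closed subgroups of $G$ and the semisimple intermediate differential extensions $K\subset J\subset L$. If $H$ is normal in $G$, then $L^H$ is a fractional Picard-Vessiot extension of $K$ for an object of $\langle M\rangle^\otimes$.*

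For the last assertion we use two textbook facts about a closed subgroup $G\subset GL(V)$. Every closed normal subgroup is the kernel of a finite-dimensional rational representation [Hu75, 11.5]. Every such representation is a subquotient of a tensor construction $T(V)$ [Wa79, 3.5].

*Proof.* *a) Starting from $J$.* The ring $L$ is a fractional Picard-Vessiot extension of $J$ for $M\otimes_KJ$, with the same matrix $Y$. By 1.2.1 and 1.2.2, the group $\mathrm{Aut}_d(L/J)$ is closed and its ring of invariants is $J$.

*b) Starting from $H$.* The ring $L^H$ is semisimple by 2.1.1. It is stable because $P$ is projective over $K$, so that
$$\theta(L^H)\subset(P\otimes_KL)^H=P\otimes_KL^H.$$

Let $g\in G$ fix $L^H$, and let $f=\sum_{i=1}^ra_i\otimes b_i\in\mathcal O$ vanish on $H$. Put $b=(b_i)\in L^r$, and let $X$ be the $L$-span of the vectors $h(b)$, $h\in H$. By 2.1.1, $X$ is the image of an idempotent matrix $p$ over $L^H$. From $pb=b$ we get $p\,g(b)=g(b)$, so $g(b)\in X$.

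By $(*)$, the linear form $x\mapsto\sum a_ix_i$ vanishes on $X$, and hence $f(g)=0$. Thus $g$ satisfies every equation of $H$, and $g\in H$. This proves that the two maps are inverse bijections.

*c) The object attached to a normal subgroup.* We first note a fact about a semisimple intermediate extension $J$. A $J$-linear retraction $L\to J$ induces a $(P\otimes_KJ)$-linear retraction $P\otimes_KL\to P\otimes_KJ$. Consequently:

(†) an element of $P\otimes_KJ$ that is invertible in $P\otimes_KL$ is invertible in $P\otimes_KJ$.

Write $H=\ker\rho$, where $\rho$ acts on a subquotient $W_1/W_2$ of $T(V)$. Each $W_i\otimes_kL$ is a $G$-stable submodule of $T(V)\otimes_kL=T(M)\otimes_KL$. By 2.1.1 it is the image of an idempotent matrix over $L^G=K$. So it equals $N_i\otimes_KL$, where
$$N_i=T(M)\cap(W_i\otimes_kL).$$
This intersection is stable under $\theta$. Hence $N=N_1/N_2$ belongs to $\langle M\rangle^\otimes$, and
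$$N\otimes_KL=(W_1/W_2)\otimes_kL,$$
compatibly with $\theta$ and $G$.

In particular $N$ is free, and a basis of $W_1/W_2$ gives a matrix $Y'$ over $L$ with $g(Y')=Y'\rho(g)$. The matrix $\Lambda$ of $\Theta_N$ satisfies $\Lambda\,\theta(Y')=Y'$. By (†), $\det\Lambda$ is invertible in $P$, so $N$ is rigid.

*d) Its Picard-Vessiot extension.* Let $J\subset L$ be the localization of $K[Y',Y'^{-1}]$ at those of its elements that are units of $L$. It is $G$-stable. We check that it is semisimple.

Let $\mathfrak p_i$ be the kernels of the projections of $J$ to the factor fields $L_i$ of $L$. The non-units of $J$ form $\bigcup\mathfrak p_i$. By prime avoidance, every maximal ideal of $J$ is some $\mathfrak p_i$. Let $e\in L$ be the idempotent whose $i$-th component is $1$ exactly when $\mathfrak p_i$ is maximal. It is $G$-invariant, so $e\in K\subset J$. It lies in no maximal ideal of $J$, so $e=1$. Thus all the $\mathfrak p_i$ are maximal. Their intersection is zero, so $J$ is semisimple.

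By (†), $\theta(a/b)=\theta(a)\theta(b)^{-1}$ lies in $P\otimes_KJ$ for every fraction $a/b$ defining an element of $J$; the proof of (†) used only that $J$ is a semisimple $K$-subalgebra. So $J$ is a differential extension, with constants $k$. It is simple: a stable ideal is generated by an idempotent, which generates a stable ideal of $L$ and so is $0$ or $1$.

Therefore $J$ is a fractional Picard-Vessiot extension for $N$. Since $\mathrm{Aut}_d(L/J)=\ker\rho=H$, part *a)* gives $J=L^H$. ∎

## § III. Complements on Picard-Vessiot extensions.

*In this chapter $A$ is a simple differential ring with $\Omega$ right flat, and its field of constants $k$ is arbitrary.* We assume neither that $A$ is noetherian nor anything about its total ring of fractions.

### 1. Rigidity.

**1.1. Fitting ideals.** The Fitting ideals $F_r(N)$ of a finitely generated module have the following properties [St, Tag 07Z6]. They commute with extension of scalars and can only grow on passing to a quotient. One has $F_{-1}=0$, and $F_r=(1)$ for large $r$. The module is projective of rank $r$ exactly when $F_{r-1}=0$ and $F_r=(1)$.

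**Theorem 1.1.1** (cf. [An01, II.5.2.1, II.5.3.2]). *A finitely generated module with connection is rigid if $\Theta$ is surjective. Subquotients of rigid modules are rigid, and the rigid modules form a Tannakian category over $k$.*

*Proof.* If $\Theta$ is surjective and $F=F_r(N)$, then
$$s(F)P=F_r(s^*N)\subset F_r(t^*N)=t(F)P.$$
So each $F_r(N)$ is stable, hence is $0$ or $A$. Thus $N$ is projective of constant rank. Now $\Theta$ is a surjection between projective modules of equal finite rank, so it is bijective.

This applies to every quotient $N/N'$ of a rigid module. The sequence $0\to N'\to N\to N/N'\to0$ therefore splits over $A$, and stays exact under $s^*$ and $t^*$. So $N'$ is rigid too. The rigid modules thus form an abelian tensor category with duals and $\mathrm{End}(\mathbf 1)=k$. Forgetting the connection is a fibre functor over $A$. ∎

The use of Fitting ideals is familiar for ordinary connections. The passage from quotients to submodules, and the next remark, follow the treatment of iterative derivations in [Ma14].

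**1.2. Flatness.** Let $B$ be a nonzero differential algebra that is a sum of rigid submodules. By 1.1.1 this holds for any nonzero $A[u]$, since it is a sum of quotients of tensor constructions. Then *$B$ is faithfully flat over $A$*. Indeed, $A\to B$ is injective by simplicity, and $B$ and $B/A$ are flat, being filtered unions of rigid modules.

### 2. Fibre functors.

**2.1. Definitions.** Let $M$ be rigid, and put $\mathcal T=\langle M\rangle^\otimes$. A *Picard-Vessiot extension* for $M$ is a faithfully flat, simple differential algebra of the form $R=A[u]$, with constants $k$. Fibre functors on $\mathcal T$ will take values in finite-dimensional $k$-vector spaces. For any module with connection $X$, put
$$\omega_X(N)=(N\otimes_AX)^\nabla=\mathrm{Hom}(N^\vee,X).$$

We use two formal facts. A tensor morphism between tensor functors on a category with duals is invertible [DeMi82, 1.13]. The ind-objects of an essentially small abelian category are its left exact contravariant functors [KS06, Ch. 6].

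Since $\omega_X(N)$ commutes with filtered colimits in $X$, the category $\mathrm{Ind}\,\mathcal T$ consists of the modules that are sums of submodules belonging to $\mathcal T$. The functor $X\mapsto\omega_X$ identifies it with the category of left exact $k$-linear functors from $\mathcal T$ to vector spaces. By Yoneda's lemma, morphisms $X\otimes X'\to X''$ correspond to natural pairings
$$\omega_X(N)\otimes\omega_{X'}(N')\to\omega_{X''}(N\otimes N'),$$
and similarly for any number of factors.

**Theorem 2.1.1** (cf. [An01, III.4.2.3, III.5.1.1], [De90, §9], [Ma17]). *The functor $R\mapsto\omega_R$ is an equivalence from Picard-Vessiot extensions for $M$ to fibre functors on $\mathcal T$. For every $k$-algebra $S$,*
$$\mathrm{Aut}_d(R\otimes_kS/A\otimes_kS)=\underline{\mathrm{Aut}}^\otimes(\omega_R)(S).$$

*Proof.* Let $R$ be a Picard-Vessiot extension. The map
$$\omega_R(N)\otimes_kR\to N\otimes_AR\tag{$**$}$$
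is bijective for tensor constructions, and by I.2.1.1 for their subquotients. By faithful flatness, $\omega_R$ is a fibre functor. As $R\in\mathrm{Ind}\,\mathcal T$, the dictionary above gives full faithfulness. It also gives the last assertion, since $\omega_{R\otimes S}=\omega_R\otimes S$.

Conversely, the dictionary writes a fibre functor as $\omega_R$ for a differential algebra $R\in\mathrm{Ind}\,\mathcal T$. Its constants are $\omega_R(\mathbf 1)=k$, and it is faithfully flat by 1.2. The map $(**)$ is a tensor morphism, hence bijective, so $M$ has a frame $u$ over $R$.

A nonzero stable ideal $I$ contains a nonzero $N\in\mathcal T$. By $(**)$, the nonzero multiplication map $N\otimes_AR\to I$ sends some horizontal element to a nonzero constant. So $R$ is simple.

Finally, the inclusion $\omega_{A[u]}(N)\subset\omega_R(N)$ is an equality for tensor constructions. Equality passes to quotients because $\omega_R$ is exact. It passes to subobjects because they are direct summands as $A$-modules. Hence $A[u]=R$. ∎

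**2.2. Remark.** Let $L/K$ be as in Chapter II. Then $K$ is simple, by the argument used for $J$ in II.2.2.1 *d)*. The first and last paragraphs of the preceding proof show that $\omega_L$ is a fibre functor equal to $\omega_{K[u]}$. So $K[u]$ is a Picard-Vessiot extension, and the group of II.1.2.1 is the Tannakian group $\underline{\mathrm{Aut}}^\otimes(\omega_L)$.

### 3. Existence.

**3.1. Picard-Vessiot extensions.** We follow the classical construction by a maximal stable ideal. The constructibility argument below is the one used in [Ma17].

**Theorem 3.1.1** (cf. [An01, III.4.3.1]). *After a finite extension of $k$, there exists a Picard-Vessiot extension for $M$. Any two become isomorphic after a finite extension of $k$.*

*Proof.* By the proof of 1.1.1, $M$ has constant rank $n$. Let $U$ be the coordinate ring of the $A$-scheme $\mathrm{Isom}(A^n,M)$. Its formation commutes with base change, so $\Theta$ induces an isomorphism $s^*U\simeq t^*U$ reducing to the identity under $\varepsilon$. This makes $U$ a differential algebra in which the tautological basis $u$ is horizontal, and $U=A[u]$.

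Let $R$ be the quotient of $U$ by a maximal proper stable ideal, and let $k'$ be its field of constants. By I.2.1.1, $A'=A\otimes_kk'$ is simple with constants $k'$. By 1.2, $R=A'[u]$ is faithfully flat over $A'$. So $R$ is a Picard-Vessiot extension of $A'$.

To see that $k'/k$ is finite, map $A$ to an algebraically closed field $\kappa$. The finitely generated $\kappa$-algebra $\kappa\otimes_AR$ is faithfully flat over $D=\kappa\otimes_kk'$. So it contains $D$, and $D$ is noetherian.

An element $x\in k'$ transcendental over $k$ would define a dominant morphism $\mathrm{Spec}(\kappa\otimes_AR)\to\mathbf A^1_\kappa$. Its image would be constructible by Chevalley's theorem, hence cofinite. But the image misses every point algebraic over $k$, since nonzero elements of $k[x]$ are units. So $k'/k$ is algebraic. The noetherian ring $D$ is then integral over $\kappa$, hence artinian with residue fields $\kappa$. Thus $[k':k]=\dim_\kappa D$ is finite.

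Given two extensions $R_1,R_2$, apply I.2.2.1 to $R_1\otimes_AR_2\neq0$. The finitely generated algebra $\mathcal O$ has a point in a finite extension $k'$ of $k$. This gives a map $R_2\otimes k'\to R_1\otimes k'$. It corresponds to a tensor morphism of tensor functors, so it is invertible. ∎

**3.2. Fractional extensions.** André points out, after [An01, III.4.4.2], that the total ring of fractions of a Picard-Vessiot extension is not evidently a differential extension. The ring of jets settles this point in the setting of the correspondence.

**Corollary 3.2.1.** *Let $K$ and $M$ be as in Chapter II. If $K$ is simple and $\Omega$ is finitely generated on the right, then $M$ has a fractional Picard-Vessiot extension.*

*Proof.* Let $R$ be given by 3.1.1, and write $R\otimes_KR=R\otimes_k\mathcal O$. By I.2.2.1 and 2.1, $\mathrm{Spec}\,\mathcal O$ is an affine group scheme. In characteristic $0$ it is reduced, by Cartier's theorem [Wa79, 11.4]. So $R$, which embeds in $R_{\rm red}\otimes_KR=R_{\rm red}\otimes_k\mathcal O$, is reduced. As $R$ is noetherian, its total ring of fractions $L$ is semisimple.

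The ring homomorphism $\Theta:s^*R\to t^*R$ is bijective, because $R$ is a filtered union of rigid modules. Also $s$ is flat. So $\theta$ sends non-zero-divisors of $R$ to non-zero-divisors of $P\otimes_KR$. These become units in the localization $P\otimes_KL$, which is artinian. Hence $\theta$ extends to $L$.

A nonzero stable ideal of $L$ meets $R$ nontrivially, so $L$ is simple. If $c\neq0$ is a constant of $L$, then $R\cap cR$ is a nonzero stable ideal of $R$. So $c^{-1}\in R$, and $c\in k$. ∎
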